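\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
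\numberwithin{equation}{section}

\begin{document}

\title{Stacey crossed products associated to circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef and Raeburn realised the relative Cuntz-Pimsner algebras of a normalised Exel system as Stacey crossed products. We ask which $C^*$-algebras with a circle action have such a realisation. For a unital properly infinite algebra, we prove that the action is exterior equivalent to the dual action on a Stacey crossed product if and only if some left-invertible element has Fourier coefficients only in positive degrees. For exact algebras, this happens if and only if there is no KMS state with inverse temperature in $[-\infty,0)$. We deduce necessary and sufficient conditions for properly infinite Exel crossed products by arbitrary transfer operators, and for Cuntz-Pimsner algebras. We also characterise the correspondences for which the conclusion of an Huef and Raeburn holds with no perturbation.
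\end{abstract}

\maketitle

\section{Introduction}

Stacey's crossed product $C\times_\rho\N$ by an endomorphism \cite{S} carries a dual action of the circle, for which the generating isometry has degree one. Conversely, an isometry of degree one in an algebra with a circle action implements an endomorphism of the fixed-point algebra, and the algebra is the crossed product by that endomorphism. Cuntz's description of $\OO_n$ \cite{C1} is the model, and decompositions of this kind are basic tools in the work of Paschke \cite{P} and R\o rdam \cite{Ror}. So one would like to know which circle actions arise in this way.

An Huef and Raeburn found a large family. They considered Exel systems $(A,\alpha,L)$ in which $\alpha$ and $L$ extend to $M(A)$ and $\overline L(1)=1$, and proved that every relative Cuntz-Pimsner algebra $\OO(J,M_L)$ is a Stacey crossed product of its core \cite[Theorem~4.1]{aHR}. This extended a theorem of Exel \cite[Theorem~6.5]{E3}. Their isometry is the class of $1$ in $M_L$, so the normalisation of $L$ is built into the construction. However, Exel's crossed product is defined for all transfer operators \cite{E2,Kwa2}, and a general correspondence has no distinguished vector at all.

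The decompositions known beyond this family give something up. One can replace the endomorphism by a Hilbert bimodule \cite{AEE}, or, for finite graphs with sinks, by an interaction \cite{Kwa1}. One can stabilise, as in Takai duality, in Exel's structure theorem for circle actions \cite{E1}, and in the recent decomposition of Cuntz-Pimsner algebras by Mukohara and Suzuki \cite{MuS}. Or one can assume that the core is simple, has real rank zero and has comparison, and use traces to find isometries of positive degree \cite[Theorem~1.6]{PWY}.

Here we keep the algebra and the endomorphism, impose no condition on the core, and allow the action to change by a cocycle. Our main result, Theorem~\ref{main}, concerns an arbitrary circle action on a unital properly infinite $C^*$-algebra $B$. It says that the action is exterior equivalent to the dual action on a Stacey crossed product if and only if $B$ has a left-invertible element whose Fourier coefficients of degree at most $0$ vanish. When $B$ is exact, the only obstructions are KMS states at inverse temperatures in $[-\infty,0)$. This settles the question for all circle actions on unital Kirchberg algebras. For a properly infinite Exel crossed product of a unital algebra, with no hypothesis on $\alpha$ or $L$ and no exactness, the answer depends only on the elements $L^n(1)$ (Theorem~\ref{exel}). The coefficient algebra is then a full corner in a matrix algebra over the core.

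After fixing notation in \S\ref{sec:prelim}, we deal in \S\ref{sec:stacey} with unperturbed gauge actions. An elementary argument there identifies the correspondences for which the conclusion of \cite[Theorem~4.1]{aHR} holds, and extends that theorem to all surjective transfer operators. We prove the main theorem in \S\ref{sec:main}, and apply it to Exel crossed products, Cuntz-Pimsner algebras and graph algebras in \S\ref{sec:CP}. The examples in \S\ref{sec:ex} show that the cocycle, proper infiniteness and exactness are each needed where they appear. Two facts about monoids are proved in an appendix.

\section{Correspondences and Exel systems}\label{sec:prelim}

Suppose that $\gamma$ is a strongly continuous action of $\T$ on a $C^*$-algebra $B$. The elements of $B_n:=\{b:\gamma_z(b)=z^nb\}$ have \emph{degree} $n$, and $B^\gamma=B_0$. We write $B_{[a,b]}:=B_a+\dots+B_b$, and call the elements of these spaces \emph{polynomials}. Each $b\in B$ has Fourier coefficients $b_n=\int_\T z^{-n}\gamma_z(b)\,dz$, and is the limit of its Fej\'er means. A matrix $t$ over a unital algebra is left-invertible exactly when $t^*t$ is invertible, and this is an open condition.

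\subsection{Relative Cuntz-Pimsner algebras}
Let $X$ be a correspondence over $A$, whose left action $\phi$ we always assume nondegenerate. The Toeplitz algebra $\TT(X)$, with generating representation $(j_X,j_A)$, acts faithfully and nondegenerately on the Fock module $\FF(X)=\bigoplus_{n\geq0}X^{\otimes n}$ \cite{FR}. Let $P_n$ be the projection onto $X^{\otimes n}$. The gauge action $\gamma$ is implemented by the unitaries $\sum_nz^nP_n$.

For an ideal $J\subset\phi^{-1}(\KK(X))$, the algebra $\OO(J,X)$ of \cite{MS} is the quotient of $\TT(X)$ by the ideal generated by the elements
\[
j_A(a)-(j_X,j_A)^{(1)}(\phi(a))=j_A(a)P_0\quad\text{for $a\in J$.}
\]
We write $(k_X,k_A)$ for the induced representation, and set
\[
X_n:=k_X^{\otimes n}(X^{\otimes n}),\qquad I_n:=\clsp\langle X^{\otimes n},X^{\otimes n}\rangle,
\]
with $X_0=k_A(A)$ and $I_0=A$. The ideals $I_n$ decrease, and $I_{n+1}=\clsp\langle X,\phi(I_n)X\rangle$. For $d\geq0$ we have $\OO(J,X)_d=\clsp\bigcup_jX_{j+d}X_j^*$.

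\subsection{Exel's crossed product}
As in \cite{Kwa2}, an \emph{Exel system} $(A,\alpha,L)$ consists of any endomorphism $\alpha$ of $A$ and any positive linear map $L:A\to A$ such that $L(\alpha(a)b)=aL(b)$. The correspondence $M_L$ is the Hausdorff completion of $A$ for the inner product $\langle a,b\rangle=L(a^*b)$. With $q:A\to M_L$ the canonical map, the actions are $a\cdot q(b)\cdot c=q(ab\alpha(c))$. Exel's crossed product $A\rtimes_{\alpha,L}\N$ is $\OO(K_\alpha,M_L)$, where $K_\alpha=\overline{A\alpha(A)A}\cap\phi^{-1}(\KK(M_L))$ \cite{BrR,Kwa2}.

\section{Stacey actions}\label{sec:stacey}

The crossed product $C\times_\rho\N$ is universal for pairs $(\pi,V)$ consisting of a nondegenerate homomorphism $\pi:C\to B$ and an isometry $V\in M(B)$ such that $\pi(\rho(c))=V\pi(c)V^*$. We call a circle action a \emph{Stacey action} if it is conjugate to the dual action on some $C\times_\rho\N$. The following recognition principle is implicit in \cite{aHR}, and has an algebraic counterpart in \cite[Lemma~2.4]{AGGP}.

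\begin{prop}\label{recognise}
An action $\gamma$ on $B$ is a Stacey action if and only if $M(B)$ contains an isometry $V$ of degree one. If so, $\rho:=\Ad V|_{B^\gamma}$ is an injective extendible endomorphism with range $VV^*B^\gamma VV^*$, and $\id\times V$ is an equivariant isomorphism of $B^\gamma\times_\rho\N$ onto $B$.
\end{prop}

\begin{proof}
The generating isometry of a Stacey crossed product has degree one. Conversely, suppose that $V$ is given. Averaging shows that $B^\gamma$ contains an approximate identity $\{e_\lambda\}$ for $B$, so $(\id,V)$ is covariant and $\rho(e_\lambda)\to VV^*$ strictly. The inclusion $V^*B^\gamma V\subset B^\gamma$ identifies the range of $\rho$. By \cite[Proposition~3.1]{aHR}, $\pi\times V$ is faithful whenever $\pi$ is faithful and there is a circle action fixing the range of $\pi$ for which $V$ has degree one. Thus $\id\times V$ is injective. It is surjective because $b=(bV^{*n})V^n$ for $b\in B_n$ and $n\geq0$.
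\end{proof}

\begin{thm}\label{unperturbed}
For a correspondence $X$ over a $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item the gauge action on $\OO(J,X)$ is a Stacey action for every ideal $J\subset\phi^{-1}(\KK(X))$;
\item the gauge action on $\TT(X)$ is a Stacey action;
\item there is an isometry $W\in\LL(A,X)$ such that $\phi(A)W\subset\KK(A,X)$.
\end{enumerate}
\end{thm}

\begin{proof}
An isometry of degree one passes to every equivariant quotient, so (a) and (b) are equivalent.

Suppose that $V\in M(\TT(X))\subset\LL(\FF(X))$ is an isometry of degree one. Then $V$ maps $A$ into $X$, and $W:=P_1VP_0$ is an adjointable isometry. The operator $\phi(a)W$ is the restriction to $A$ of $j_A(a)V\in\TT(X)_1$. Each of the spanning elements of $\TT(X)_1$ restricts to an element of $\KK(A,X)$, and (c) follows.

Given (c), we identify $\FF(X)$ with $A\otimes_A\FF(X)$ and define $V:=W\otimes1$. This is an adjointable isometry of degree one on $\FF(X)$, and $Vj_A(a)=j_X(Wa)$. The compact operator $\phi(a)W$ has the form $b\mapsto\xi\cdot b$ for some $\xi\in X$, and then $j_A(a)V=j_X(\xi)$. Since $j_A$ is nondegenerate, $V$ is a multiplier of $\TT(X)$.
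\end{proof}

\begin{cor}\label{surjective}
If $(A,\alpha,L)$ is an Exel system and $L$ is surjective, then the gauge action on every $\OO(J,M_L)$ is a Stacey action. When $A$ is unital, the converse holds.
\end{cor}

\begin{proof}
Define a bounded module map $R:A\to M_L$ by $Ra=q(\alpha(a))$. Then $\langle Ra,q(b)\rangle=a^*L(b)$. Taking $a=L(b)$ gives $\|L(b)\|\leq\|R\|\,\|q(b)\|$, so $R$ is adjointable with $R^*q(b)=L(b)$. If $L$ is surjective, so is $R^*$, and then $R^*R$ is invertible in $M(A)$ \cite[Theorem~3.2]{La}. The operator $\phi(a)R:b\mapsto q(a)\cdot b$ is compact, so $W=R(R^*R)^{-1/2}$ satisfies (c).

If $A$ is unital and $W$ satisfies (c), then $1=\langle W1,W1\rangle\in\overline{L(A)}$. Since $L(A)$ is an algebraic ideal, $L(A)=A$.
\end{proof}

The systems in \cite{aHR} satisfy $L\circ\alpha=\id$. For them $W=R$ and $k_A(a)V=k_X(q(a))$, so we recover \cite[Theorem~4.1]{aHR}, with the same isometry.

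\section{Circle actions as dual actions on Stacey crossed products}\label{sec:main}

Throughout this section, $\gamma$ is an action of $\T$ on a nonzero unital $C^*$-algebra $B$. An action $\gamma'$ is \emph{exterior equivalent} to $\gamma$ if $\gamma'_z=\Ad u_z\circ\gamma_z$ for a continuous family of unitaries satisfying $u_{zw}=u_z\gamma_z(u_w)$. For $\beta\in\R$, a state $\omega$ is a KMS$_\beta$ state if it is $\gamma$-invariant and
\[
\omega(bb^*)=e^{-\beta n}\omega(b^*b)\quad\text{for $n\in\Z$ and $b\in B_n$.}
\]
By polarisation, this is the usual KMS condition for $t\mapsto\gamma_{e^{it}}$. A state is a KMS$_{-\infty}$ state, or ceiling state, if $\omega(b^*b)=0$ for all $b\in B_n$ with $n\geq1$. Recall that $B$ is \emph{properly infinite} if it contains two isometries with orthogonal ranges.

\begin{thm}\label{main}
Suppose that $B$ is unital and properly infinite, and consider the statements:
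\begin{enumerate}
\item $\gamma$ is exterior equivalent to a Stacey action $\gamma'$;
\item there is a left-invertible $t\in B$ such that $t_n=0$ for all $n\leq0$;
\item $\gamma$ has no KMS$_\beta$ state with $-\infty\leq\beta<0$.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent and imply \textup{(c)}. If $B$ is exact, all three are equivalent.

When \textup{(a)} holds, we can choose $\gamma'$ and an isometry $V$ of $\gamma'$-degree one so that $1-VV^*$ is full in $B^{\gamma'}$. If $1\in\clsp B_1^*B_1$, we can also arrange that $B^{\gamma'}$ is isomorphic to a full corner in some $M_N(B^\gamma)$.
\end{thm}

The necessity of (b) and (c) does not use proper infiniteness.

\begin{lemma}\label{necessity}
For every unital $B$, \textup{(a)} implies \textup{(b)} and \textup{(c)}.
\end{lemma}

\begin{proof}
Let $u$ be the cocycle, and let $V$ be an isometry of $\gamma'$-degree one, so that $\gamma_z(V)=zu_z^*Vu_z$. The maps $b\mapsto u_z\gamma_z(b)$ form a continuous isometric action of $\T$ on the Banach space $B$. A Fej\'er mean of $1$ for this action gives an invertible element $x=\sum_{|j|\leq d}x^{(j)}$ with $\gamma_z(x^{(j)})=z^ju_z^*x^{(j)}$. Then $x^{(i)*}V^nx^{(j)}$ has $\gamma$-degree $n+j-i$. So $t:=x^*V^nx$ satisfies
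\[
t\in B_{[n-2d,n+2d]},\qquad t^*t\geq\|x^{-1}\|^{-4},\qquad\|t\|\leq\|x\|^2.
\]
Taking $n>2d$ gives (b). It also rules out a KMS$_{-\infty}$ state, which would vanish on $t^*t$ by the Cauchy-Schwarz inequality. If $\omega$ is a KMS$_\beta$ state with $-\infty<\beta<0$, then
\[
\|x^{-1}\|^{-4}\leq\omega(t^*t)=\sum_je^{\beta j}\omega(t_jt_j^*)\leq e^{\beta(n-2d)}\omega(tt^*)\leq e^{\beta(n-2d)}\|x\|^4,
\]
which is false for large $n$.
\end{proof}

For the converse we work in the Murray-von Neumann monoid $\VV(\cdot)$ of classes of projections in matrix algebras, where $x\leq y$ means that $x+z=y$ for some $z$. We use two known theorems.
\begin{itemize}
\item[(K1)] Two full properly infinite projections in a $C^*$-algebra which have the same class in $K_0$ are Murray-von Neumann equivalent (\cite{C2}; see \cite[Proposition~4.1.4]{Ror2}).
\item[(K2)] If $C$ is unital and exact, and $f:\VV(C)\to[0,\infty)$ is additive, then there is a positive trace $\tau$ on $C$ such that $(\tau\otimes\Tr)(p)=f([p])$ for every projection $p$ in a matrix algebra over $C$ \cite{BlR,H}.
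\end{itemize}

Let $\theta_{ij}$ be the matrix units in $\KK(\ell^2(\Z))$, and give $D:=B\otimes\KK(\ell^2(\Z))$ the action $\delta_z(b\otimes\theta_{ij})=z^{i-j}\gamma_z(b)\otimes\theta_{ij}$. Its fixed-point algebra is
\[
F=\clsp\{b\otimes\theta_{ij}:b\in B_{j-i}\}.
\]
The unitary $U=\sum_j1\otimes\theta_{j+1,j}\in M(D)$ has degree one, so $\Ad U$ induces an automorphism $S$ of $\VV(F)$. We write
\[
e_j:=1\otimes\theta_{jj},\qquad\ee_j:=[e_j]\in\VV(F),\qquad\ee[i,j]:=\ee_i+\dots+\ee_j.
\]
Then $S\ee_j=\ee_{j+1}$. We identify $(B,\gamma)$ with $(e_0De_0,\delta)$. The next lemma is a F\o lner-type truncation, which turns left-invertible polynomials into inequalities in $\VV(F)$.

\begin{lemma}\label{window}
If there is a left-invertible $m\times k$ matrix $t$ with entries in $B_{[a,b]}$, then $k\,\ee[i,j]\leq m\,\ee[i-b,j-a]$ for all $i\leq j$.
\end{lemma}

\begin{proof}
The homomorphism $B\to C(\T,B)\cong B\otimes C^*(\Z)$ which takes an element to its orbit gives a unital homomorphism $\pi:B\to M(D)$ such that $\pi(x)e_l=x\otimes\theta_{l-n,l}\in F$ for $x\in B_n$. Let $p=(e_i+\dots+e_j)\otimes1_k$ and $p'=(e_{i-b}+\dots+e_{j-a})\otimes1_m$. Then $y:=\pi(t)p$ is a matrix over $F$ with $p'y=y$, and $y^*y\geq\varepsilon p$ for some $\varepsilon>0$. So $y(y^*y)^{-1/2}$ is a partial isometry from $p$ to a subprojection of $p'$.
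\end{proof}

Suppose now that $\gamma$ has no KMS$_{-\infty}$ state. Each state is then positive on some $b^*b$ with $b$ of positive degree. By compactness of the state space, there are $b^{(1)},\dots,b^{(m)}$ of positive degrees such that
\begin{equation}\label{column}
\textstyle\sum_ib^{(i)*}b^{(i)}\text{ is invertible.}
\end{equation}
Let $c$ be the largest of the degrees. If $1\in\clsp B_1^*B_1$, then no state vanishes on $\{b^*b:b\in B_1\}$, and we choose the $b^{(i)}$ so that $c=1$. Set
\[
v:=\ee[0,c-1],\qquad\WW:=\{x\in\VV(F):x\leq kv\text{ for some }k\in\N\}.
\]
Lemma~\ref{window}, applied to the column $(b^{(i)})$, gives $\ee_c\leq mv$. Thus $Sv\leq(m+1)v$, $S(\WW)\subset\WW$, and $\ee_j\in\WW$ for $j\geq0$. A \emph{state} of $\WW$ is an additive map $f:\WW\to[0,\infty)$ with $f(v)=1$. We call $r>0$ an \emph{eigenvalue} if $f\circ S=rf$ for some state $f$. In that case $f(\ee_j)=r^jf(\ee_0)$, and $f(\ee_0)>0$.

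\begin{prop}\label{construct}
Suppose that $B$ is properly infinite, that $\gamma$ has no KMS$_{-\infty}$ state, and that there is no eigenvalue $r>1$. Then \textup{(a)} and the last two assertions of Theorem~\ref{main} hold.
\end{prop}

\begin{proof}
We first show that $1$ is not an eigenvalue. Approximating two isometries with orthogonal ranges gives a left-invertible $1\times2$ matrix over some $B_{[-d,d]}$. By Lemma~\ref{window}, $2\,\ee[d,j]\leq\ee[0,j+d]$ for $j\geq d$. An $S$-invariant state would give $2(j-d+1)\leq j+d+1$, which fails for large $j$.

Lemma~\ref{perron} now gives $n\geq1$ such that $x:=(n+1)S^nv$ satisfies $f(2x)<1$ for every state $f$. By Lemma~\ref{compare}, there is $k_0\geq1$ with $2k_0x\leq k_0v$. Choose $l\geq1$ with $\ee_1+v\leq lv$, and put $k=2k_0l$. Then $kx+k_0lv\leq kv$, so there is $a\in\WW$ such that
\begin{equation}\label{defa}
kv=k(n+1)S^nv+a\quad\text{and}\quad a\geq\ee_1+v.
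\end{equation}
We define
\[
y:=\ee_0+a+k(Sv+S^2v+\dots+S^nv).
\]
Applying $S$ to the equation in \eqref{defa} shows that $Sa+kS^{n+1}v\leq kSv$. Hence
\[
Sy=\ee_1+Sa+k(S^2v+\dots+S^{n+1}v)\leq\ee_1+k(Sv+\dots+S^nv),
\]
and the inequality in \eqref{defa} gives
\begin{equation}\label{contract}
Sy+v\leq y.
\end{equation}

Choose a projection $p\in M_N(F)$ with $[p]=y$. We claim that $p$ is equivalent to $e_0$ in $M_N(D)$. Write $\bar x$ for the image in $\VV(D)$ of $x\in\VV(F)$. Since $U\in M(D)$, we have $\overline{Sx}=\bar x$. So \eqref{contract} gives $\bar y+\bar v\leq\bar y$, and since $y$ is dominated by a multiple of $v$, we get $2\bar y\leq\bar y$. Thus $p$ is properly infinite in $M_N(D)$. It is full there because $y\geq\ee_0$. In the group $K_0(D)$, \eqref{defa} says that $\bar a=-kn\bar v$, and therefore
\[
\bar y=\bar\ee_0-kn\bar v+kn\bar v=\bar\ee_0.
\]
Since $e_0$ is also full and properly infinite, (K1) gives $w\in M_N(D)$ with $w^*w=e_0$ and $ww^*=p$, as claimed.

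Because $p$ is $\delta$-invariant, the elements $u_z:=w^*\delta_z(w)$ are unitaries in $e_0De_0=B$, and
\[
u_z\gamma_z(u_{z'})=w^*\delta_z(ww^*)\delta_{zz'}(w)=u_{zz'}.
\]
Let $\gamma'_z=\Ad u_z\circ\gamma_z$. Then $\Ad w$ is an equivariant isomorphism of $(B,\gamma')$ onto $(pM_N(D)p,\delta)$, and it carries $B^{\gamma'}$ onto $pM_N(F)p$.

By \eqref{contract}, there is $s\in M_N(F)$ with $s^*s=UpU^*$, $ss^*\leq p$ and $[p-ss^*]\geq v$. The element $V:=sUp$ of $pM_N(D)p$ has degree one, and satisfies $V^*V=p$ and $VV^*=ss^*$. So $\gamma'$ is a Stacey action by Proposition~\ref{recognise}. Since $[p]$ is dominated by a multiple of $v$, the projection $p-VV^*$ is full in $pM_N(F)p$.

Finally, if $c=1$, then $\ee_0\leq y\leq N\ee_0$ for some $N$. So we can take $p$ to be a full projection in $M_N(e_0Fe_0)=M_N(B^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemma~\ref{necessity}, it suffices to verify the hypotheses of Proposition~\ref{construct} when (b) holds, and when (c) holds and $B$ is exact.

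Suppose that (b) holds. Replacing $t$ by a Fej\'er mean, we may assume that $t\in B_{[1,d]}$. Then there is no KMS$_{-\infty}$ state, since such a state would vanish on $t^*t$. Lemma~\ref{window} gives $\ee[d,j]\leq\ee[0,j-1]$ for $j\geq d$. If $r$ is an eigenvalue, then
\[
\sum_{i=d}^jr^i\leq\sum_{i=0}^{j-1}r^i,\quad\text{that is,}\quad r^j\leq\sum_{i=0}^{d-1}r^i,
\]
for all $j\geq d$. So $r\leq1$.

Now suppose that $B$ is exact and that (c) holds. Let $f$ be a state with $f\circ S=rf$. We will construct a KMS$_{-\log r}$ state, so that $r\leq1$ by (c). Let $F_j$ be the corner of $F$ cut down by $e_0+\dots+e_j$. It is a subalgebra of $M_{j+1}(B)$, and hence exact. By (K2), the set $\Omega_j$ of positive traces on $F_j$ which induce $f$ on $\VV(F_j)$ is nonempty. It is convex and weak* compact, and restriction maps $\Omega_{j+1}$ continuously into $\Omega_j$. So $\Omega:=\varprojlim\Omega_j$ is a nonempty compact convex set of traces on $\bigcup_jF_j$.

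Since $UF_jU^*\subset F_{j+1}$, the formula $\tau\mapsto r^{-1}\tau\circ\Ad U$ defines a continuous affine map of $\Omega$ into itself. By the Markov-Kakutani theorem it has a fixed point $\tau$. Define an invariant state on $B$ by $\omega(b)=\tau(b_0\otimes\theta_{00})/\tau(e_0)$. If $n\geq0$ and $b\in B_n$, then $x:=b\otimes\theta_{0n}$ lies in $F_n$, and
\[
xx^*=bb^*\otimes\theta_{00},\qquad x^*x=U^n(b^*b\otimes\theta_{00})U^{-n}.
\]
Thus $\omega(bb^*)=r^n\omega(b^*b)$. Taking adjoints gives the same relation for $n<0$, so $\omega$ is a KMS$_{-\log r}$ state.
\end{proof}

If we allow matrix algebras, then proper infiniteness disappears from the hypotheses.

\begin{cor}\label{matrices}
Suppose that $B$ is unital and exact. Then the following are equivalent:
\begin{enumerate}
\item $\gamma$ has no KMS$_\beta$ state with $-\infty\leq\beta\leq0$;
\item for some $k$, the action $\gamma\otimes\id$ on $M_k(B)$ is exterior equivalent to the dual action on a crossed product $C\times_\rho\N$ in which $C$ is unital and $1-\rho(1)$ is full in $C$;
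\item the same is true for all large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (a). Averaging a tracial state would give a KMS$_0$ state, so $B$ has none. By (K2) and Lemma~\ref{compare}, $2k_0[1]\leq k_0[1]$ in $\VV(B)$ for some $k_0\geq1$. So $M_k(B)$ is properly infinite for $k\geq k_0$. KMS states of $M_k(B)$ restrict to KMS states of $B$, and (c) follows from Theorem~\ref{main}.

Clearly (c) implies (b), so assume (b). Tensoring a KMS$_\beta$ state of $B$ with the normalised trace gives one of $M_k(B)$. So Lemma~\ref{necessity} excludes $\beta<0$. A tracial state would vanish on the full projection $1-VV^*$, and this excludes $\beta=0$.
\end{proof}

\section{Cuntz-Pimsner algebras as Stacey crossed products}\label{sec:CP}

In this section $A$ is unital, $X$ is a correspondence over $A$, and $B=\OO(J,X)$ is nonzero and carries the gauge action. We begin by deciding when there are KMS$_{-\infty}$ states.

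\begin{lemma}\label{ceiling}
There is no KMS$_{-\infty}$ state on $B$ if and only if
\begin{equation}\label{star}
I_n+J=A\ \text{ and }\ k_A(I_n)=k_A(I_{n+1})\quad\text{for some $n\geq0$.}
\end{equation}
If so, then $1\in\clsp B_1^*B_1$, and $k_A(I_n)$ generates $B$ as an ideal.
\end{lemma}

\begin{proof}
Suppose that there is no such state, and choose $b^{(i)}\in B_{d_i}$ with $d_i\geq1$ as in \eqref{column}. By approximation, we may assume that $b^{(i)}\in\lsp\bigcup_{j\leq n}X_{j+d_i}X_j^*$ for a single $n\geq1$. Then $b^{(i)}X_n\subset X_{n+d_i}$. For $x\in X_n$, the element $x^*x$ is dominated by a multiple of $\sum_i(b^{(i)}x)^*(b^{(i)}x)\in k_A(I_{n+1})$. Hence $k_A(I_n)=k_A(I_{n+1})$.

Suppose that a state $\psi$ of $A$ vanishes on $I_n+J$. The state $\omega:b\mapsto\psi(\langle1,b1\rangle)$ of $\TT(X)\subset\LL(\FF(X))$ vanishes on the ideal generated by $j_A(J)P_0$, and so descends to $B$. If $b\in\TT(X)$ has degree $d\geq n$, then $\langle b1,b1\rangle\in I_d\subset I_n$, and $\omega(b^*b)=0$. But the products $b$ of $n$ of the $b^{(i)}$ have degree at least $n$, and the sum of the corresponding $b^*b$ is invertible. This contradiction shows that $I_n+J=A$.

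Conversely, assume \eqref{star}, and let $K=\clsp\bigcup_{j\leq n}X_jk_A(I_n)X_j^*$. We have $X_nX_n^*\subset K$, because $X^{\otimes n}=X^{\otimes n}\cdot I_n$. Since $k_A(A)\subset k_A(I_n)+\clsp X_1X_1^*$, we also have
\[
X_jX_j^*\subset K+\clsp X_{j+1}X_{j+1}^*\quad\text{for $j<n$.}
\]
By downward induction, $1\in K$. So $k_A(I_n)$ generates $B$. For $j\leq n$ we have $k_A(I_n)=k_A(I_{n+1})\subset\clsp X_{j+1}^*X_{j+1}$, and hence
\[
X_jk_A(I_n)X_j^*\subset\clsp\,(X_{j+1}X_j^*)^*(X_{j+1}X_j^*)\subset\clsp B_1^*B_1.
\]
Thus $1\in\clsp B_1^*B_1$, and there is no KMS$_{-\infty}$ state.
\end{proof}

\subsection{Exel crossed products}
For an Exel system, \eqref{star} is the only obstruction. The next theorem applies in particular to $A\rtimes_{\alpha,L}\N$, which is the case $J=K_\alpha$.

\begin{thm}\label{exel}
Let $(A,\alpha,L)$ be any Exel system with $A$ unital, and suppose that $B=\OO(J,M_L)$ is properly infinite. Then the gauge action is exterior equivalent to a Stacey action if and only if there exists $n\geq0$ such that
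\begin{enumerate}
\item $L^n(1)$ is invertible modulo $J$, and
\item $k_A(L^n(1))$ and $k_A(L^{n+1}(1))$ generate the same ideal of $k_A(A)$.
\end{enumerate}
If so, $B$ is a Stacey crossed product of a full corner in a matrix algebra over its core.
\end{thm}

\begin{proof}
We have $L^m(\alpha^m(a))=aL^m(1)$, and taking adjoints shows that $L^m(1)$ is central in $A$. Since $I_{m+1}=\overline{L(I_m)}$, we have $I_m=\overline{L^m(A)}$. This ideal equals $\overline{L^m(1)A}$, because $0\leq L^m(a)\leq\|a\|L^m(1)$ for $a\geq0$. So (a) and (b) together are a restatement of \eqref{star}, and they are necessary by Lemmas~\ref{necessity} and~\ref{ceiling}.

Now assume \eqref{star}. Let $s=k_X(q(1))\in B_1$ and $h_m=k_A(L^m(1))=s^{*m}s^m$. By Lemma~\ref{ceiling}, $h_n$ is full in $B$. So there are $\varepsilon>0$ and polynomials $x_1,\dots,x_k\in B_{[-d,d]}$ such that $\sum_ix_i^*(h_n-\varepsilon)_+x_i$ is invertible.

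Let $m\geq n$. The identity $k_A(I_{j+1})=\clsp X_1^*k_A(I_j)X_1$ implies that $k_A(I_m)=k_A(I_n)$. Hence $h_m^{1/j}h_n\to h_n$ as $j\to\infty$, and every character of the commutative algebra $C^*(1,h_m,h_n)$ which kills $h_m$ also kills $h_n$. By compactness, $(h_n-\varepsilon)_+$ is dominated by a multiple of $h_m$. Therefore the column $(s^mx_i)_{i=1}^k$ is left-invertible.

The point is that $k$ and $d$ do not depend on $m$. Approximating $k$ isometries with orthogonal ranges gives a left-invertible row $(y_1,\dots,y_k)$ over some $B_{[-d',d']}$. For $m\geq n$ and $m>d+d'$, the product $t=\sum_iy_is^mx_i$ is a left-invertible polynomial with only positive degrees. The result now follows from Theorem~\ref{main} and Lemma~\ref{ceiling}.
\end{proof}

When $k_A$ is injective, (b) says that $L^n(1)$ and $L^{n+1}(1)$ generate the same ideal of $A$. The unital systems of \cite{aHR} satisfy both conditions with $n=0$.

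\subsection{General correspondences}
A finite trace $\tau$ on $A$ induces a trace on $\LL(Y)$ for each Hilbert $A$-module $Y$, by
\[
\Tr_\tau(T)=\sup\Big\{\sum_i\tau(\langle\xi_i,T\xi_i\rangle):\sum_i\Theta_{\xi_i,\xi_i}\leq1\Big\}\quad\text{for $T\geq0$.}
\]
It satisfies $\Tr_\tau(\Theta_{\xi,\xi})=\tau(\langle\xi,\xi\rangle)$ and is additive in $\tau$ \cite[Theorem~1.1]{LN}. Put $\Lambda\tau:=\Tr_\tau\circ\phi$. When the traces $\Lambda^n\tau$ are finite, inducing $\tau$ through $X^{\otimes n}$ and restricting to $A$ gives $\Lambda^n\tau$ \cite[Proposition~1.2]{LN}. For $\lambda>0$, a \emph{$\lambda$-trace} is a tracial state $\tau$ on $A$ such that $\Lambda\tau\leq\lambda\tau$, with equality on $J$.

Laca and Neshveyev proved the next lemma for $\lambda>1$ and the extreme choices of $J$ \cite[Theorems~2.1 and~2.5]{LN}. We need $\lambda\leq1$, so we repeat their argument.

\begin{lemma}\label{traces}
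There is a KMS$_{\log\lambda}$ state on $B$ if and only if there is a $\lambda$-trace on $A$.
\end{lemma}

\begin{proof}
Let $\omega$ be a KMS$_{\log\lambda}$ state on $\TT(X)$, and let $\tau=\omega\circ j_A$. Then $\tau$ is a tracial state and $\tau(\langle\xi,\xi\rangle)=\lambda\,\omega(j_X(\xi)j_X(\xi)^*)$. If $\sum_i\Theta_{\xi_i,\xi_i}\leq1$, then $\sum_ij_X(\xi_i)j_X(\xi_i)^*\leq1$, and applying the previous identity to the vectors $a^{1/2}\cdot\xi_i$ gives $\Lambda\tau\leq\lambda\tau$. In particular $\Tr_\tau$ is bounded, so it agrees with $\lambda\,\omega\circ(j_X,j_A)^{(1)}$ on $\KK(X)$. Thus
\[
\omega(j_A(a)P_0)=\tau(a)-\lambda^{-1}\Lambda\tau(a)\quad\text{for $a\in J_+$.}
\]
The set $\{b:\omega(b^*b)=0\}$ is a two-sided ideal, because $\omega$ is a KMS state. So $\omega$ descends to $B$ exactly when $\tau$ is a $\lambda$-trace.

It remains to extend a $\lambda$-trace $\tau$ to a KMS$_{\log\lambda}$ state of $\TT(X)$. For $\mu>\lambda$, the functional $\sigma=\tau-\mu^{-1}\Lambda\tau$ is a positive trace, and $\sum_n\mu^{-n}\Lambda^n\sigma=\tau$. So
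\[
\omega_\mu(b):=\sum_{n\geq0}\mu^{-n}\Tr_\sigma(P_nbP_n)
\]
defines an invariant state which extends $\tau$. If $b$ has degree $d\geq0$, then
\[
\Tr_\sigma(P_{n+d}bb^*P_{n+d})=\Tr_\sigma(bP_nb^*)=\Tr_\sigma(P_nb^*bP_n),
\]
and $P_nb=0$ for $n<d$. Hence $\omega_\mu$ is a KMS$_{\log\mu}$ state. Any weak* cluster point as $\mu\downarrow\lambda$ is the required extension.
\end{proof}

\begin{cor}\label{CP}
Suppose that $A$ is unital and exact.
\begin{enumerate}
\item If $\OO(J,X)$ is properly infinite, then its gauge action is exterior equivalent to a Stacey action if and only if \eqref{star} holds and there is no $\lambda$-trace with $\lambda<1$.
\item The gauge action satisfies the equivalent conditions of Corollary~\ref{matrices} if and only if \eqref{star} holds and there is no $\lambda$-trace with $\lambda\leq1$.
\end{enumerate}
In both cases the coefficient algebra of the Stacey crossed product can be taken to be a full corner in a matrix algebra over the core.
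\end{cor}

\begin{proof}
The algebra $\TT(X)$ is exact \cite[Theorem~7.1]{Kat}, and hence so is its quotient $\OO(J,X)$. Now combine Lemmas~\ref{ceiling} and~\ref{traces} with Theorem~\ref{main} and Corollary~\ref{matrices}.
\end{proof}

\subsection{Graph algebras}
We use the conventions of \cite{aHR}, in which $t_e^*t_e=p_{s(e)}$. A vertex $v$ is \emph{regular} if $0<|r^{-1}(v)|<\infty$, and \emph{singular} otherwise. The construction in \cite[\S5]{aHR} excludes sinks and infinite emitters. Both are allowed in the next result.

\begin{cor}\label{graphs}
Let $E$ be a countable graph such that $C^*(E)$ is unital and properly infinite. Then the gauge action is exterior equivalent to the dual action on a Stacey crossed product of a unital AF algebra.
\end{cor}

\begin{proof}
The set $E^0$ is finite, and $C^*(E)=\OO(J,X)$ for the graph correspondence $X$ over $A=C(E^0)$. Here $J$ consists of the functions supported on the regular vertices, $I_n$ consists of those supported on $s(E^n)$, and $\Lambda\tau(v)=\sum_{r(e)=v}\tau(s(e))$.

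Say that $v$ \emph{reaches} $v'$ if some path has source $v$ and range $v'$. Let $Z$ be the set of vertices which reach no cycle, so that $s(E^n)=E^0\setminus Z$ for large $n$. If $Z$ contained a singular vertex, it would contain a singular vertex $w$ which reaches no other singular vertex. Only finitely many paths would then have source $w$. The Fock representation on the span of these paths kills $j_A(J)P_0$, so it would be a nonzero finite-dimensional representation of the properly infinite algebra $C^*(E)$. Thus all vertices in $Z$ are regular, and \eqref{star} holds.

Suppose that $\tau$ is a $\lambda$-trace with $\lambda<1$. Then $\tau(r(e))\geq\lambda^{-1}\tau(s(e))$ for every edge $e$, so the support of $\tau$ lies in $Z$. A vertex $v$ at which $\tau$ takes its least nonzero value receives no edge from the support. So $\Lambda\tau(v)=0<\lambda\tau(v)$, which is impossible since $v$ is regular. Now Corollary~\ref{CP} applies, and the core is AF.
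\end{proof}

\subsection{Connections with earlier decompositions}
The closest antecedent of Theorem~\ref{main} that we know is in the paper of Pinzari, Watatani and Yonetani \cite{PWY}. For saturated actions, they identify the extreme inverse temperatures with logarithms of spectral radii of an operator on the traces of $B^\gamma$ \cite[Theorem~2.5]{PWY}, and Lemma~\ref{perron} adapts their resolvent argument. Their Theorem~1.6, which they quote from other work, produces an isometry in $B_n$ from a strict inequality on traces. It assumes that $B^\gamma$ is simple, is separable, has real rank zero and has comparison of projections. Proposition~\ref{construct} needs none of these hypotheses, and it always reaches degree one. The reason is that we never compare $S\ee_0$ with $\ee_0$. We build a larger class $y$ satisfying \eqref{contract}, designed so that $y$ and $\ee_0$ agree in $K_0(B)$.

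The difficulty is specific to unstabilised algebras. If $B$ is stable, choose isometries $\{s_n:n\in\Z\}$ in $M(B)$ with $\sum_ns_ns_n^*=1$ strictly. Then $u_z=\sum_nz^ns_n\gamma_z(s_n)^*$ is a strictly continuous cocycle, and the unitary $\sum_ns_{n+1}s_n^*$ has degree one for the perturbed action. This is a form of Takai duality. So stable decompositions, such as those in \cite{E1,MuS}, do not see the obstruction in Theorem~\ref{main}.

\section{Examples}\label{sec:ex}

\begin{example}[The cocycle is needed]
Let $Y_0=\{a,b,c_1,c_2\}$, and define $\sigma_0(a)=b$ and $\sigma_0(b)=\sigma_0(c_i)=a$. Let $\sigma$ be the product of $\sigma_0$ and the shift, acting on $Y=Y_0\times\{0,1\}^\N$. Take
\[
A=C(Y),\qquad\alpha(f)=f\circ\sigma,\qquad L(f)(y)=\sum_{\sigma(x)=y}f(x).
\]
Then $K_\alpha=A$ and $\phi$ is injective. The module $M_L^{\otimes n}$ consists of the sections of a vector bundle of rank $L^n(1)$. Over $a$, $b$ and $c_i$, the ranks are $(1,1,1)$ for $n=0$, $2^n(3,1,0)$ for odd $n$, and $2^n(1,3,0)$ for even $n\geq2$.

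Let $B=A\rtimes_{\alpha,L}\N$. Then $B_d$ is the closure of an increasing union of copies of $\KK(M_L^{\otimes n},M_L^{\otimes(n+d)})$, and these identifications respect products, adjoints and identities. Bundles over the totally disconnected space $Y$ are compared by rank, and $L^3(1)=4L(1)$. So $B_2$ contains two isometries with orthogonal ranges, and $B$ is properly infinite. Theorem~\ref{exel} applies with $n=1$, and $B$ is a Stacey crossed product. But the gauge action itself is not a Stacey action. An isometry in $B_1$ would give a left-invertible element of some $\KK(M_L^{\otimes n},M_L^{\otimes(n+1)})$, and the inequality $L^n(1)\leq L^{n+1}(1)$ fails for every $n$.
\end{example}

\begin{example}[An Exel crossed product for which no cocycle works]
Let $A=C([0,1],\OO_2)$, $\alpha=\id$ and $L(f)(x)=xf(x)$. Then $M_L\cong K_\alpha=\{f:f(0)=0\}$, and no $L^{n}(1)$ with $n\geq1$ is invertible modulo $K_\alpha$. The crossed product contains $A$ unitally, so it is properly infinite, and condition (b) of Theorem~\ref{exel} fails for $n=0$. So its gauge action is not exterior equivalent to a Stacey action.
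\end{example}

\begin{example}[Exactness is needed]
The recent negative solution of Kaplansky's problem provides a unital $C^*$-algebra $Q$ which has a normalised $2$-quasitrace but no tracial state (\cite{OAI}; see also \cite{BlR2}). The quasitrace induces a state on $\VV(Q)$. Let $B=Q\otimes\OO_2$, with the action which fixes $Q$ and gives the generators $s_1,s_2$ degree $-1$. A KMS$_\beta$ state with $\beta\in\R$ would restrict to a tracial state on $Q$, and the relation $s_1s_1^*+s_2s_2^*=1$ excludes $\beta=-\infty$. So Theorem~\ref{main}(c) holds.

Applying Lemma~\ref{window} to the unitary row $(s_1,s_2)$ and its adjoint gives $2\ee_j\leq\ee_{j+1}\leq2\ee_j$. If there were a left-invertible $t\in B_{[1,d]}$, we would have
\[
2^d\ee_0\leq\ee_d\leq\ee[0,d-1]\leq(2^d-1)\ee_0.
\]
This is an inequality in the monoid of $e_0Fe_0=B^\gamma=\varinjlim M_{2^n}(Q)$, so it would hold at a finite stage, contradicting the existence of a state on $\VV(Q)$. Thus (a) and (b) fail.
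\end{example}

\begin{example}[Proper infiniteness is needed]
Let $\T$ act on $C(\T)$ through rotation by $z^2$. There is a unitary of degree two, so Theorem~\ref{main}(b) holds. But cocycles do not change the action, and there is no nonzero element of degree one.

Matrix algebras need not help when there are traces. For the Hopf action on $C(S^3)$, the coordinate functions have degree one and satisfy $|z_1|^2+|z_2|^2=1$, so KMS$_\beta$ states exist only for $\beta=0$. An isometry of degree one for a perturbed action on $M_k(C(S^3))$ would be unitary, and its determinant would have winding number $k$ on each orbit. This is impossible, because $S^3$ is simply connected. We have no general criterion, up to exterior equivalence, for algebras which have tracial states.
\end{example}

\appendix

\section{States on a monoid}

Let $\WW$ be a commutative monoid with its algebraic preorder, and suppose that every element is dominated by a multiple of $v\in\WW$. States are defined as in \S\ref{sec:main}, and there need not be any. They form a compact set for pointwise convergence. The first lemma is essentially due to Goodearl and Handelman \cite{GH}.

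\begin{lemma}\label{compare}
If $x\in\WW$ and $f(x)<1$ for every state $f$, then $kx\leq kv$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Give the Grothendieck group $G$ of $\WW$ the preorder determined by the image of $\WW$, and define
\[
p(g)=\inf\{a/b:a\in\Z,\ b\geq1,\ bg\leq av\}.
\]
If $0\leq av$ for some $a<0$, then $p\equiv-\infty$. Otherwise $p$ is real-valued, subadditive and homogeneous over $\N$. The Hahn-Banach theorem then gives an additive $f\leq p$ with $f(x)=p(x)$. This $f$ is a state, because $p(-g)\leq0$ for $g\geq0$ and $p(\pm v)\leq\pm1$. In either case, $p(x)<1$.

So there are integers $0\leq a<b$ and $z\in\WW$ with $bx+z\leq av+z$ in $\WW$. Choose $m\geq1$ with $z\leq mv$. Then $bx+mv\leq av+mv$. Using this $m$ times gives $mbx\leq mav+mv\leq mbv$.
\end{proof}

\begin{lemma}\label{perron}
Let $S:\WW\to\WW$ be additive, and suppose that no state satisfies $f\circ S=rf$ with $r\geq1$. Then there is $n\geq1$ such that $2(n+1)f(S^nv)<1$ for every state $f$.
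\end{lemma}

\begin{proof}
We may assume that states exist. Let $a_n=\sup_ff(S^nv)$, which is finite. Every additive $g:\WW\to[0,\infty)$ is a multiple of a state, so $g(S^nv)\leq a_ng(v)$. Hence $a_{m+n}\leq a_ma_n$, and $r:=\lim a_n^{1/n}=\inf a_n^{1/n}$ exists. It suffices to prove that $r<1$, so suppose that $r\geq1$.

For $s>r$ and a state $f$, define $R_sf=\sum_{n\geq0}s^{-n}f\circ S^n$. We claim that the numbers $R_sf(v)$ are unbounded. Suppose that they are bounded by $M$. Then $h(g):=\sum_nr^{-n}g(S^nv)\leq Mg(v)$ for every additive $g$, and so
\[
h(r^{-1}g\circ S)=h(g)-g(v)\leq(1-M^{-1})h(g).
\]
Iterating gives $r^{-n}a_n\leq M(1-M^{-1})^n$, which contradicts $a_n\geq r^n$.

The numbers $R_sf(v)$ are bounded when $s$ stays away from $r$. So there are $s_k\downarrow r$ and states $f_k$ with $M_k:=R_{s_k}f_k(v)\to\infty$. The states $g_k=M_k^{-1}R_{s_k}f_k$ satisfy
\[
g_k-s_k^{-1}g_k\circ S=M_k^{-1}f_k\to0.
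\]
Any cluster point $g$ is a state with $g\circ S=rg$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEE} B. Abadie, S. Eilers and R. Exel, \emph{Morita equivalence for crossed products by Hilbert $C^*$-bimodules}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3043--3054.

\bibitem{AGGP} P. Ara, M.A. Gonz\'alez-Barroso, K.R. Goodearl and E. Pardo, \emph{Fractional skew monoid rings}, J. Algebra \textbf{278} (2004), 104--126.

\bibitem{BlR} B. Blackadar and M. R\o rdam, \emph{Extending states on preordered semigroups and the existence of quasitraces on $C^*$-algebras}, J. Algebra \textbf{152} (1992), 240--247.

\bibitem{BlR2} B. Blackadar and M. R\o rdam, \emph{On the OpenAI resolution of the quasitrace problem for $C^*$-algebras}, arXiv:2612.08292.

\bibitem{BrR} N. Brownlowe and I. Raeburn, \emph{Exel's crossed product and relative Cuntz-Pimsner algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 497--508.

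\bibitem{C1} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{C2} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{E1} R. Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner-Voiculescu exact sequence}, J. Funct. Anal. \textbf{122} (1994), 361--401.

\bibitem{E2} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750.

\bibitem{E3} R. Exel, \emph{Crossed-products by finite index endomorphisms and KMS states}, J. Funct. Anal. \textbf{199} (2003), 153--188.

\bibitem{FR} N.J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a Hilbert bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{GH} K.R. Goodearl and D. Handelman, \emph{Rank functions and $K_0$ of regular rings}, J. Pure Appl. Algebra \textbf{7} (1976), 195--216.

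\bibitem{H} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{aHR} A. an Huef and I. Raeburn, \emph{Stacey crossed products associated to Exel systems}, Integral Equations Operator Theory \textbf{72} (2012), 537--561.

\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kwa1} B.K. Kwa\'sniewski, \emph{Crossed products for interactions and graph algebras}, arXiv:1301.5125.

\bibitem{Kwa2} B.K. Kwa\'sniewski, \emph{Exel's crossed product and crossed products by completely positive maps}, arXiv:1404.4929.

\bibitem{LN} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{La} E.C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Ser., vol. 210, Cambridge Univ. Press, 1995.

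\bibitem{MS} P.S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MuS} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

\bibitem{OAI} OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{P} W.L. Paschke, \emph{The crossed product of a $C^*$-algebra by an endomorphism}, Proc. Amer. Math. Soc. \textbf{80} (1980), 113--118.

\bibitem{PWY} C. Pinzari, Y. Watatani and K. Yonetani, \emph{KMS states, entropy and the variational principle in full $C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213} (2000), 331--379.

\bibitem{Ror} M. R\o rdam, \emph{Classification of certain infinite simple $C^*$-algebras}, J. Funct. Anal. \textbf{131} (1995), 415--458.

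\bibitem{Ror2} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci., vol. 126, Springer, 2002, 1--145.

\bibitem{S} P.J. Stacey, \emph{Crossed products of $C^*$-algebras by $*$-endomorphisms}, J. Austral. Math. Soc. Ser. A \textbf{54} (1993), 204--212.

\end{thebibliography}

\end{document}
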